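\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\R}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Hardness of\\ Simultaneous Geometric Graph Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \emph{simultaneous geometric embedding} problem, or $k$-SGE, asks whether
  the common vertices of $k$ planar graphs can be placed in the plane so that
  each graph, drawn with straight edges, is free of crossings. Cardinal and
  Kusters turned an order type on $n$ elements into $n$ graphs on $3n-5$
  vertices that have such an embedding exactly when the order type is
  realizable. This shows that $k$-SGE is $\ER$-complete and that embeddings on
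  $N$ vertices may need a grid of size $2^{2^{\Omega(N)}}$.

  We give a simpler proof, with $n-1$ graphs on $2n$ vertices. One graph forces
  the points to span nested triangles over a common edge, and inside each
  triangle a wheel fixes the orientations directly. The reduction is verified
  from first principles. It needs no pseudoline arrangements, no uniqueness
  theorem for planar embeddings, and no reconstruction of order types from
  radial orderings.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G_1,\dots,G_k$ be planar graphs on one set of $N$ vertices. Placing the
vertices at distinct points of $\R^2$ gives a straight-line drawing of each
graph. A drawing is \emph{plane} if edges meet only in common endpoints and no
edge passes through a vertex. A placement for which all $k$ drawings are plane
is a \emph{simultaneous geometric embedding}, and $k$-SGE is the problem of
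deciding whether one exists. The number $k$ belongs to the input.

The problem goes back to Brass et al.~\cite{brass}, who showed that two paths
can always be embedded simultaneously, while three paths sometimes cannot. Even
a tree and a path may have no embedding~\cite{angelini}. Estrella-Balderrama et
al.~\cite{estrella} proved NP-hardness for two graphs. They also showed that
$k$-SGE lies in $\ER$, the class of problems that reduce in polynomial time to
deciding whether a system of polynomial equations and inequalities with integer
coefficients has a real solution. We refer to~\cite{schaefer10,compendium} for
background on this class.

That $k$-SGE is $\ER$-hard follows by combining results of
Kyn\v{c}l~\cite{kyncl} and Gassner et al.~\cite{gassner}, at the price of
quadratically many vertices. Cardinal and Kusters~\cite{ck} found a reduction
from order type realizability with $n$ graphs on $3n-5$ vertices, and with it
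the tight bound $2^{2^{\Theta(N)}}$ on the size of the grid. Their proof first
makes the convex hull triangular, using pseudoline arrangements and a theorem of
Levi. It then encodes the radial ordering around each point by a wheel, and
glues three copies of each wheel into a $K_4$. The resulting graphs are shown to
be $3$-connected, so that their embeddings are essentially unique. Finally, a
lemma of Aichholzer et al.~\cite{radial} recovers the order type from the radial
orderings and the hull. Later reductions start from other hard problems and use
more elaborate gadgets in order to restrict the input: to $240$
graphs~\cite{schaefer21}, to edge-disjoint graphs~\cite{kr}, and to $31$
edge-disjoint graphs~\cite{foerster}.

We give a shorter proof of the theorem of Cardinal and Kusters, with $n-1$
graphs on $2n$ vertices. The new ingredient is a normal form. After a projective
transformation, the points of any realization span nested triangles over a
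common edge $ab$. In this position each point sees all earlier points within an
angle smaller than $180^\circ$, so their radial order gives the orientations
outright and nothing has to be reconstructed. Moreover, a single graph enforces
the position on one of two copies of the point set, because two disjoint angles
at $a$ cannot both reach $180^\circ$.

Several ideas are borrowed. The use of wheels, and of several copies of which
one must be drawn correctly, is from~\cite{ck}. Two copies exchanged by a
symmetry appear, with a different frame, in the work of K\"unzel and
Rollin~\cite{kr}. Sweeping around a hull vertex and then around each point met
is the idea behind the reconstruction lemma of~\cite{radial}. Projective
normalization of order types is a standard tool; see for instance~\cite{bouvel}.

Section~\ref{sec:order} describes the input of the reduction.
Section~\ref{sec:red} contains the reduction and its proof, and
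Section~\ref{sec:grid} derives the bound on the grid size.

\section{Order types and sorted lists}
\label{sec:order}

A \emph{uniform abstract order type} on a set $V$ of $n$ elements assigns a sign
$\chi(u,v,w)\in\{-1,+1\}$ to each ordered triple of distinct elements, so that
exchanging two arguments changes the sign. It also satisfies two further axioms
of Knuth~\cite{knuth}, which the reduction does not use. A placement of $V$ in
the plane \emph{realizes} $\chi$ if the triangle $uvw$ is counterclockwise
whenever $\chi(u,v,w)=+1$. Deciding whether a uniform abstract order type has a
realization is $\ER$-complete, by the work of Mn\"ev~\cite{mnev} (see
also~\cite{shor,schaefer10}). As in~\cite{ck}, this is the problem we reduce
from.

Say that an element $v$ \emph{sorts} a set $S\subseteq V\setminus\{v\}$ if $S$
can be listed so that $\chi(v,u,w)=+1$ whenever $u$ precedes $w$. Testing this,
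and finding the list, amounts to checking that a tournament is transitive.

Put $m=n-1$. Choose an element $a$ that sorts all the others, and name these
$1,\dots,m$ in sorted order, so that
\begin{equation}
  \label{eq:sorted}
  \chi(a,j,i)=\chi(i,a,j)=+1\qquad\text{for }1\le j<i\le m.
\end{equation}
For $i=2,\dots,m$, let $L_i$ be the list in which $i$ sorts
$\{a,1,\dots,i-1\}$. By~\eqref{eq:sorted}, it begins with $a$.

If $\chi$ is realizable, neither step can fail. Indeed, a vertex of the convex
hull sorts all other points. And whichever $a$ is chosen, \eqref{eq:sorted} puts
$1,\dots,i-1$ to the left of the line directed from $i$ to $a$, so that $L_i$ is
simply the angular order around $i$. So in polynomial time we either find $a$
and the lists $L_i$, or learn that $\chi$ is not realizable. Until the proof of
Theorem~\ref{thm:main} we assume the former.

\section{$\ER$-completeness of $k$-SGE}
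\label{sec:red}

We first show that wheels test the order type of points in nested position. We
then add one graph that enforces this position.

\subsection{Wheels and nested triangles}

A \emph{wheel} consists of a cycle, the \emph{rim}, and one more vertex, the
\emph{hub}, which is joined to every rim vertex by a \emph{spoke}. We include
the proof of the following well-known fact.

\begin{lemma}
  \label{lem:wheel}
  In a plane drawing of a wheel, the circular order of the spokes around the hub
  is the order of the rim or its reverse.
\end{lemma}
\begin{proof}
  Let $v$ be the hub and $uw$ an edge of the rim. The other rim vertices form a
  path that avoids the boundary of the triangle $vuw$. They therefore lie all
  inside or all outside this triangle, and so do their spokes. Hence one of the
  two angles between $vu$ and $vw$ contains no other spoke. Thus neighbors on
  the rim are consecutive around $v$.
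\end{proof}

Take a new vertex $b$. For $i=2,\dots,m$, let $W_i$ be the wheel with hub $i$
whose rim runs through the list $L_i$, then to $b$, and back to $a$. Call a
placement of $V\cup\{b\}$ \emph{nested} if, for $i=1,\dots,m$, the triangle
$\Delta_i=abi$ is counterclockwise and has $1,\dots,i-1$ in its interior.

\begin{lemma}
  \label{lem:test}
  A nested placement realizes $\chi$ on $V$ if and only if the drawings of
  $W_2,\dots,W_m$ are plane.
\end{lemma}
\begin{proof}
  Fix $i\ge2$ and turn a ray counterclockwise through the angle of $\Delta_i$ at
  $i$. It starts at $a$, passes $1,\dots,i-1$ in some order, and ends at $b$.
  The angle is smaller than $180^\circ$. So the triples $(i,u,w)$ with
  $u,w\in\{a,1,\dots,i-1\}$ are oriented according to $\chi$ if and only if
  \begin{equation}
    \label{eq:ray}
    \text{the ray meets the vertices one at a time, in the order $L_i,b$.}
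  \end{equation}
  Every triple of $V$ is of this form, up to order, for some $i$. It remains to
  see that~\eqref{eq:ray} holds exactly when $W_i$ is plane.

  If~\eqref{eq:ray} holds, the spokes cut the angle into sectors, and each
  sector is spanned by one rim edge inside $\Delta_i$. The remaining rim edge
  $ba$ is the far side of $\Delta_i$. So $W_i$ is plane. Conversely, if $W_i$ is
  plane, then by Lemma~\ref{lem:wheel} the counterclockwise order around $i$ is
  $L_i,b$ or its reverse. In the reverse order $b$ would directly follow $a$,
  but the ray meets $1$ in between.
\end{proof}

Nested position can always be achieved by flattening the points towards a line.

\begin{lemma}
  \label{lem:flatten}
  If $\chi$ is realizable, then it is realized by a nested placement with
  $a=(0,0)$, $b=(0,-2)$, and $1,\dots,m$ in the open positive quadrant.
\end{lemma}
\begin{proof}
  Take any realization. By~\eqref{eq:sorted}, the points $1,\dots,m$ fit in an
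  angle smaller than $180^\circ$ with apex $a$. After an orientation-preserving
  affine map, $a$ is the origin and the other points satisfy $0<y<x$. For
  $\delta>0$, apply the map
  \[
    (x,y)\longmapsto \frac{(x,y)}{x-y+\delta}.
  \]
  In homogeneous coordinates it is $(x,y,1)\mapsto(x,y,x-y+\delta)$. Its
  determinant $\delta$ is positive, and so is the last coordinate of every image
  point, so the image still realizes $\chi$. The map fixes $a$ and moves each
  other point along its ray from $a$.

  As $\delta\to0$, the point $i$ tends to the point $q_i$ where its ray meets
  the line $x-y=1$. By~\eqref{eq:sorted} the slopes of the rays increase with
  $i$, so $(0,-1),q_1,\dots,q_m$ lie on this line in this order. Put $b=(0,-2)$.
  The triangle $abq_i$ is counterclockwise, and since $(0,-1)$ is the midpoint
  of $ab$, it has $q_1,\dots,q_{i-1}$ in its interior. These conditions are
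  open, so the placement is nested for small $\delta$.
\end{proof}

\subsection{Reduction}

The vertices of our instance are $a$, $b$, the elements $1,\dots,m$, and copies
$1',\dots,m'$ of these, $2n$ vertices in all. There are $m$ graphs; see
Fig.~\ref{fig:graphs}.
\begin{itemize}
\item $G_1$ consists of the edge $ab$, the path $1,2,\dots,m,m',\dots,2',1'$,
  and all edges from $a$ and from $b$ to this path.
\item For $i=2,\dots,m$, the graph $G_i$ is the union of $W_i$ and the copy
  $W_i'$ obtained by replacing each $j\in\{1,\dots,i\}$ with $j'$. The other
  vertices are isolated.
\end{itemize}
These graphs are planar: $G_1$ is the join of an edge and a path, and the others
consist of two wheels glued along the edge $ab$. Exchanging every $j$ with $j'$
is an automorphism of each of them.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=.95]
    \foreach \s in {1,-1}{
      \begin{scope}[xscale=\s]
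        \foreach \p in {(.7,-1.2),(1.6,-.15),(2.6,.5)}{
          \draw[gray] (0,0) -- \p -- (0,-3);}
        \draw[thick] (.7,-1.2) -- (1.6,-.15) -- (2.6,.5) -- (0,.5);
      \end{scope}
      \begin{scope}[xshift=7cm,xscale=\s]
        \foreach \p in {(0,0),(1.6,-.15),(.7,-1.2),(0,-3)}{
          \draw[gray] (2.6,.5) -- \p;}
        \draw[thick] (0,0) -- (1.6,-.15) -- (.7,-1.2) -- (0,-3) -- cycle;
      \end{scope}}
    \draw[gray] (0,0) -- (0,-3);
    \foreach \t in {0,7}{
      \begin{scope}[xshift=\t cm,
          every node/.style={circle,draw,fill=white,inner sep=0pt,
            minimum size=11pt,font=\scriptsize}]
        \node at (0,0) {$a$};       \node at (0,-3) {$b$};
        \node at (.7,-1.2) {$1$};   \node at (-.7,-1.2) {$1'$};
        \node at (1.6,-.15) {$2$};  \node at (-1.6,-.15) {$2'$};
        \node at (2.6,.5) {$3$};    \node at (-2.6,.5) {$3'$};
      \end{scope}}
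  \end{tikzpicture}
  \caption{The graphs $G_1$ (left) and $G_3$ (right) for $m=3$ and
    $L_3=(a,2,1)$, drawn on a nested placement and its mirror image.}
  \label{fig:graphs}
\end{figure}

\begin{theorem}
  \label{thm:main}
  From a uniform abstract order type $\chi$ on $n\ge4$ elements one can compute,
  in polynomial time, $n-1$ planar graphs on $2n$ common vertices that have a
  simultaneous geometric embedding if and only if $\chi$ is realizable. Every
  such embedding contains a realization of $\chi$ or its mirror image.
\end{theorem}
\begin{proof}
  If the sorting in Section~\ref{sec:order} fails, then $\chi$ is not
  realizable. We then output the graphs $K_5-e$ for three different edges $e$,
  padded with isolated vertices and edgeless graphs. Any two edges of $K_5$ lie
  together in one of them, so there is no embedding. Otherwise we output
  $G_1,\dots,G_m$.

  Suppose that $\chi$ is realizable. Take the placement of
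  Lemma~\ref{lem:flatten} and let $j'$ be the mirror image of $j$ in the
  $y$-axis. By Lemma~\ref{lem:test}, $W_i$ and $W_i'$ are plane. They lie on
  opposite sides of the axis, which they meet only in $ab$, so $G_i$ is plane
  for $i\ge2$. As for $G_1$, the boundaries of the nested triangles $\Delta_i$
  meet only in $ab$. The edge from $i$ to $i+1$ runs inside $\Delta_{i+1}$, and
  it runs outside $\Delta_i$ because it leads to the right from the rightmost
  point of $\Delta_i$. So the right half of the drawing is plane, and by
  symmetry so is the left half. The remaining edge $mm'$ passes above both
  halves, since $m$ is the unique highest point of $\Delta_m$.

  Conversely, consider a simultaneous geometric embedding. The graph $G_1$
  contains a wheel with hub $a$ and rim $b,1,\dots,m,m',\dots,1'$. By
  Lemma~\ref{lem:wheel}, the vertices appear around $a$ in this order, in one of
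  the two directions. The angle containing $b,1,\dots,m$ and the angle
  containing $m',\dots,1',b$ sum to less than $360^\circ$, so one of them is
  smaller than $180^\circ$. Exchanging the two copies and reflecting the plane
  if necessary, we may assume that $b,1,\dots,m$ appear counterclockwise around
  $a$ within an angle smaller than $180^\circ$.

  Then each $\Delta_i$ is counterclockwise, and for $j<i$ the edge $aj$ starts
  into its interior. This edge cannot reach the opposite side $bi$, which is
  also an edge of $G_1$. Hence $j$ is interior to $\Delta_i$, and the placement
  is nested. Since all $W_i$ are plane, it realizes $\chi$ by
  Lemma~\ref{lem:test}.
\end{proof}

Adding isolated vertices or edgeless graphs does not affect the existence of an
embedding. For $n\ge5$ we have $2n\le 3n-5$, so padding gives exactly the $n$
graphs on $3n-5$ vertices of~\cite{ck}. (For $n\le4$ every uniform abstract
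order type is realizable, and edgeless graphs will do.) Padding also gives the
hardness result.

\begin{theorem}
  \label{thm:complete}
  For every constant $\epsilon>0$, the problem $k$-SGE on $N$ vertices is
  $\ER$-complete, even for $k=\Theta(N^\epsilon)$.
\end{theorem}
\begin{proof}
  The problem belongs to $\ER$~\cite{estrella}, and it is $\ER$-hard by
  Theorem~\ref{thm:main}. Add isolated vertices until $N^\epsilon\ge n-1$, and
  then edgeless graphs until $k=\Theta(N^\epsilon)$. Polynomially many of each
  suffice.
\end{proof}

\section{Embeddings that need doubly exponential grids}
\label{sec:grid}

The \emph{grid of size $M$} is the set of integer points whose coordinates have
absolute value at most $M$. Let $f(n)$ be the least $M$ such that the order type
of every set of $n$ points, no three collinear, has a realization on this grid.
Goodman, Pollack, and Sturmfels~\cite{gps} proved that $f(n)=2^{2^{\Theta(n)}}$.
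Theorem~\ref{thm:main} carries this over to simultaneous embeddings, in the same
way as in~\cite{ck}.

\begin{theorem}
  \label{thm:grid}
  For every $k\ge3$ there are $k$ planar graphs on $N=2k+2$ vertices that have a
  simultaneous geometric embedding, but only on grids of size
  $2^{2^{\Omega(N)}}$. Conversely, graphs on $N$ vertices that have a
  simultaneous geometric embedding have one on a grid of size $2^{2^{O(N)}}$.
\end{theorem}
\begin{proof}
  Apply Theorem~\ref{thm:main} to a realizable order type on $n=k+1$ elements
  that needs a grid of size $f(n)$. The resulting graphs have an embedding. Any
  embedding on a grid contains, possibly after reflection in the $y$-axis, a
  realization on the same grid. That grid therefore has size at least $f(N/2)$.

  For the upper bound, perturb an embedding so that no three points are
  collinear. The drawings stay plane if the perturbation is small. Crossings now
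  depend only on the order type, which can be realized on the grid of size
  $f(N)$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The reduction rests on three elementary lemmas and applies to the given order
type, whatever the size of its convex hull. It spends one graph on almost every
element, so it does not replace the longer arguments that bound $k$ by a
constant~\cite{schaefer21,foerster}. As far as we know, it is still open whether
the problem is $\ER$-complete for $k=2$; see~\cite{compendium}.

\end{document}
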